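# BGG resolutions and a Kostant theorem for unitary representations of rational Cherednik algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every unitary irreducible module in category $\mathcal O$ of a rational Cherednik algebra has a BGG resolution, for every complex reflection group and every real parameter. The resolution is the minimal free resolution of the module, and its differential is given by a closed formula. For $G(\ell,1,n)$ with $c_0\neq0$, we prove that each standard module occurs at most once in the whole resolution, and we determine which occur and in what degree. These results answer two questions of Fishel, Griffeth and Manosalva. We also compute $\mathrm{Ext}^*(\Delta,L)$ for every diagonalizable simple module $L$, and show that such modules need not have BGG resolutions.

## 1. Introduction

Let $W\subset GL(V)$ be a complex reflection group, with set of reflections $R$. Write $s(x)=x-\langle x,\alpha_s^\vee\rangle\alpha_s$ for $s\in R$ and $x\in V^*$. Let $c$ be a conjugation-invariant function on $R$ with $c_{s^{-1}}=\overline{c_s}$. The rational Cherednik algebra is $H=A\otimes\mathbb CW\otimes S(V)$, where $A=\mathbb C[V]$ and
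$$[y,x]=\langle x,y\rangle-\sum_{s\in R}c_s\langle\alpha_s,y\rangle\langle x,\alpha_s^\vee\rangle s\qquad(y\in V,\ x\in V^*).\tag{1}$$

Put $B=S(V)\rtimes W$. For a $W$-module $F$, let $\Delta(F)=H\otimes_BF=A\otimes F$, where $V$ acts on $F$ by zero. For irreducible $F$ this is a *standard module* of category $\mathcal O$ [GGOR], with simple quotient $L(F)$. A *BGG resolution* is a finite resolution whose terms are direct sums of standard modules.

Fix a basis $y_1,\dots,y_n$ of $V$, orthonormal for a $W$-invariant inner product, with dual basis $x_1,\dots,x_n$. A simple module $L\in\mathcal O$ is *unitary* if it has a $W$-invariant positive definite Hermitian form for which $x_i$ is adjoint to $y_i$ [ES].

For every simple $L\in\mathcal O$, Griffeth [G2, Theorem 1.4] proved
$$\mathrm{Ext}^k_{\mathcal O}(\Delta(F),L)\cong\mathrm{Hom}_W\big(F,\mathrm{Tor}^A_k(L,\mathbb C)\big).\tag{2}$$
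For unitary $L$ and $W=G(\ell,1,n)$, Fishel, Griffeth and Manosalva [FGM] expressed these dimensions as sums of triple products of Littlewood–Richardson numbers. They raised two questions [FGM, §1.2].

1. Does every unitary module have a BGG resolution?
2. Are these dimensions always $0$ or $1$, as they are in small examples?

**Previous results.** For $S_n$, BGG resolutions of unitary modules were conjectured by Berkesch Zamaere, Griffeth and Sam [BGS]. They were constructed by Bowman, Norton and Simental [BNS1] using diagrammatic algebras and alcove geometry. The papers [BNS1, BNS2] also obtain BGG resolutions and multiplicity one for a family of cyclotomic modules, which includes unitary modules of full support at root-of-unity parameters. Existence for $\ell=2$ is deduced in [BNS2] using Norton's work [N]. Certain special blocks are treated in [GN]. For arbitrary $W$, a Hodge decomposition is known [Ci, HW]; it computes (2) but does not give a resolution.

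### 1.1. The resolution

Let $c_F$ be the scalar by which $z=\sum_sc_s(1-s)$ acts on an irreducible $W$-module $F$. A simple module $L$ is graded by the eigenvalues of $\mathrm{eu}=\sum_ix_iy_i+z$. The graded pieces are finite-dimensional and the degrees are bounded below. Put
$$K=\bigoplus_kK_k,\qquad K_k=\Lambda^kV^*\otimes L.$$
Let $W$ act diagonally on $K$, and grade $K$ by giving $V^*$ degree one. Let $x_i,y_i$ act on the factor $L$. Let $\theta_i$ be exterior multiplication by $x_i$, and let $\iota_i$ be contraction with $y_i$.

Let $T=\bigoplus_k T_k\subset K$ be the sum, over all $F$, of the $F$-isotypic parts of degree $c_F$. Let $\pi:K\to T$ be the projection. Let $\Gamma$ act by zero on $T$, and by $(a-c_F)^{-1}$ on the $F$-isotypic part of degree $a\ne c_F$.

**Theorem A.** *For every $W$ and $c$, every unitary module $L$ has a BGG resolution*
$$0\to\Delta(T_n)\xrightarrow{D}\cdots\xrightarrow{D}\Delta(T_0)\to L\to0.$$
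*It is the minimal graded free resolution of $L$ over $A$. Its differential is*
$$D=\sum_{m\ge0}\ \sum_{i_0,\dots,i_m}x_{i_0}\cdots x_{i_m}\otimes\pi\,\iota_{i_0}\,(\Gamma y_{i_1})\cdots(\Gamma y_{i_m}).\tag{3}$$

### 1.2. The Kostant theorem

Now let $W=G(\ell,1,n)$, with real parameters $c_0$ and $d_r$ ($r\in\mathbb Z/\ell$) as in [FGM]. Assume $c_0\neq0$. The irreducible representations $S^\lambda$ of $W$ are indexed by the $\ell$-partitions $\lambda$ of $n$. The module $L(\lambda)$ is *diagonalizable* if the Dunkl–Opdam subalgebra acts semisimply on it (see §3). Unitary modules are diagonalizable.

We use words in the alphabet $\mathcal A=\mathbb R\times\mathbb Z/\ell$, with one extra letter $|$, the *wall*. Put
$$\omega=(1,1),\qquad\kappa=(\ell|c_0|,0),\qquad\rho_r=(d_r,r).$$
We declare each $p\in\mathcal A$ to be *linked* to $p\pm\kappa$, and the wall to be linked to each $\rho_r$. This relation is symmetric.

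A box $b$ of $\lambda^r$ has the *label* $\langle b\rangle=(d_r+\ell c_0\,\mathrm{ct}(b),\,r)$, where $\mathrm{ct}$ is column minus row. The *reading order* lists the boxes component by component, each from the top row down and from left to right. Let $\langle\lambda\rangle$ be the resulting word of labels.

A *shift* of $\lambda$ is a function $Q:\lambda\to\mathbb Z_{\ge0}$ satisfying the following conditions, in which $j$ ranges over the positive integers.

- **(Q1)** $Q$ is weakly increasing along rows and columns.
- **(Q2)** $Q(b)\le j$ whenever $\langle b\rangle-j\omega=\rho_r$ for some $r$.
- **(Q3)** $Q(b)\le Q(b')+j$ whenever $\langle b\rangle-j\omega=\langle b'\rangle\pm\kappa$.

To form the word $\mathbf v_Q$, list the letters $\langle b\rangle-Q(b)\omega$ by decreasing $Q(b)$, breaking ties by reading order. Then insert the wall between the letters with $Q>0$ and those with $Q=0$. We say that $Q$ *leads to* $\mu$ if the letters of $\mathbf v_Q$ other than the wall are a rearrangement of $\langle\mu\rangle=p_1\cdots p_n$.

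In that case, a *peeling* of $\mathbf v_Q$ performs one of the following steps for each $i=n,n-1,\dots,1$ in turn.

- A *left step* deletes the first occurrence of $p_i$. It is allowed if no linked letter precedes that occurrence.
- A *right step* deletes the last occurrence of $p_i$. It is allowed if no linked letter follows that occurrence.

**Theorem B.** *Let $c_0\ne0$ and let $L(\lambda)$ be diagonalizable.*

1. *At most one shift of $\lambda$ leads to $\mu$. If none does, then $\mathrm{Ext}^*(\Delta(\mu),L(\lambda))=0$.*
2. *If $Q$ leads to $\mu$, then $\mathbf v_Q$ has a peeling, and $\dim\mathrm{Ext}^k(\Delta(\mu),L(\lambda))$ is the number of its peelings with $k$ left steps.*
3. *If $L(\lambda)$ is unitary, this peeling is unique. Hence*
$$\sum_k\dim\mathrm{Ext}^k(\Delta(\mu),L(\lambda))\le1\quad\text{for all }\mu.$$

Thus the BGG resolution of a unitary $L(\lambda)$ contains one copy of $\Delta(\mu)$ for each shift $Q$ leading to an $\ell$-partition $\mu$. Its homological degree is the number of left steps. Its generators have degree $c_\mu=c_\lambda+\sum_bQ(b)$.

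In §6 we show that Theorem A and Theorem B(3) both fail for general diagonalizable modules, and that multiplicity one fails at $c_0=0$.

**Sources of the methods.** The splitting in §2 adapts the BGG construction of parabolic geometry [CSS, CD]; see [Co] for a version for Lie superalgebras. Lemma 2.2 is what makes it available for Cherednik algebras. Our word combinatorics is modelled on minuscule heaps [S] and on homogeneous representations [KR].

## 2. Proof of Theorem A

On $K$ put $\partial=\sum_i\iota_ix_i$ and $\partial^*=\sum_i\theta_iy_i$. Both operators square to zero, commute with $W$ and preserve degree. The homology of $(K,\partial)$ is $\mathrm{Tor}^A_*(L,\mathbb C)$.

A reflection $s$ acts on $\Lambda V^*$ by
$$s=1-\theta_{\alpha_s}\iota_{\alpha_s^\vee}.\tag{4}$$
This follows by expanding a wedge product and using $\alpha_s\wedge\alpha_s=0$.

**Lemma 2.1** ([Ci, HW]). *The operator $\square=\partial\partial^*+\partial^*\partial$ acts by $a-c_F$ on the $F$-isotypic part of degree $a$. If $L$ is unitary, then*
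$$K=T\oplus\partial K\oplus\partial^*K,\qquad\ker\partial^*=T\oplus\partial^*K,$$
*and $\square$ is invertible on $\partial K$ and on $\partial^*K$.*

*Proof.* By (1) and (4), on $K_k$ we have
$$\square=\sum_ix_iy_i+\sum_{i,j}\theta_i\iota_j[y_i,x_j]=1\otimes(\mathrm{eu}-z)+k-\sum_sc_s(1-s)\otimes s.$$
This equals $1\otimes\mathrm{eu}+k-\sum_sc_s(1-s\otimes s)$, which proves the first claim. In particular $T=\ker\square$. If $L$ is unitary, then $\partial^*$ is the adjoint of $\partial$ for a positive definite form. The remaining claims are the Hodge decomposition of each finite-dimensional graded piece. ∎

The diagonal action of $W$ and the action of the $y_i$ on $L$ make $K$ a $B$-module. Consider the $H$-module
$$M=H\otimes_BK=A\otimes K.$$
Extend operators on $K$ to $M$ by $A$-linearity, and put
$$\xi=\sum_ix_i\otimes\iota_i,\qquad\Omega=\sum_ix_i\otimes y_i,\qquad d=\xi-\partial.$$

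**Lemma 2.2.** *The complex $(M,d)$, with the action map $M_0=H\otimes_BL\to L$, is a resolution of $L$ by $H$-modules.*

*Proof.* It is the Koszul complex of the operators $x_i\otimes1-1\otimes x_i$ on $A\otimes L$. These form a regular sequence with quotient $L$. So it is a resolution by $A\rtimes W$-modules.

For $H$-linearity it suffices to show that the restriction of $d$ to $1\otimes K$ commutes with each $y\in V$. For $\eta\otimes v\in K$,
$$(yd-dy)(\eta\otimes v)=\sum_j\Big([y,x_j]\cdot(\iota_j\eta\otimes v)-\iota_j\eta\otimes[y,x_j]v\Big),$$
where $[y,x_j]\in\mathbb CW$ acts diagonally in the first term. By (1), this equals
$$\sum_sc_s\langle\alpha_s,y\rangle\,(1-s)\iota_{\alpha_s^\vee}\eta\otimes sv.$$
Each term vanishes by (4), because $\iota_{\alpha_s^\vee}^2=0$. ∎

*Proof of Theorem A.* The operator $\partial^*$ is $B$-linear on $K$, hence $H$-linear on $M$. So we have $H$-submodules
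$$Y=\partial^*M\ \subset\ Z=\ker(\partial^*:M\to M).$$
On $K$ we have $y_i=\partial^*\iota_i+\iota_i\partial^*$. Therefore $V$ acts by zero on the cohomology of $(K,\partial^*)$, which is $T$ by Lemma 2.1. Since $H\otimes_B-$ is exact, $\pi$ induces an isomorphism of $H$-modules
$$Z/Y\cong\Delta(T).\tag{5}$$

The same identity gives $\partial^*\xi+\xi\partial^*=\Omega$. Hence $\Omega Z\subset Y$, and
$$\partial^*d=\Omega-\square\quad\text{on }Z.$$
On $Y$, the operator $\square$ is invertible and preserves the degree in $A$. The operator $\Omega$ raises the degree in $A$. Both preserve total degree, and the pieces of fixed total degree are finite-dimensional. So the $H$-linear map $\partial^*d:Y\to Y$ is bijective.

Define
$$C=\{m\in M:\ \partial^*m=0,\ \partial^*dm=0\}.$$
This is a subcomplex of $H$-modules. Since $\partial^*d$ maps $Z$ into $Y$ and is bijective on $Y$, we have $Z=C\oplus Y$. Moreover, for each $m\in M$ there is a unique $m'\in Y$ with $\partial^*m=\partial^*dm'$. So $M=Z\oplus dY$, and $d$ is injective on $Y$. Therefore
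$$M=C\oplus(Y\oplus dY)$$
as complexes of $H$-modules, and the second summand is acyclic. By Lemma 2.2, $C$ resolves $L$. By (5), $\pi$ restricts to an isomorphism $C_k\cong\Delta(T_k)$.

It remains to compute the differential. For $h\in A\otimes T$, put $\hat h=\sum_{m\ge0}(\Gamma\Omega)^mh$. The sum is finite, since $\Gamma\Omega$ lowers the degree in $K$. We have $\hat h\in h+Y$ and $\hat h=h+\Gamma\Omega\hat h$. As $\Omega\hat h\in Y$, it follows that $\square\hat h=\Omega\hat h$. So $\hat h$ is the element of $C$ with $\pi\hat h=h$. Since $\pi\partial=0$,
$$Dh=\pi d\hat h=\pi\xi\hat h,$$
which is (3). Every term of (3) has positive degree in $A$, so the resolution is minimal. ∎

In particular, if $L(F)$ is unitary, the maximal submodule of $\Delta(F)$ is generated by singular vectors, that is, vectors killed by $V$. We also obtain all Ext groups between unitary modules.

**Corollary 2.3.** *For unitary $L$ and $L'$, with associated spaces $T$ and $T'$,*
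$$\dim\mathrm{Ext}^m_{\mathcal O}(L,L')=\sum_{i+j=m}\dim\mathrm{Hom}_W(T_i,T'_j).$$

*Proof.* The contravariant dual of the BGG resolution of $L'$ is a right resolution of $L'$ by costandard modules. Higher Ext groups from standard to costandard modules vanish [GGOR]. So $\mathrm{Ext}^*(L,L')$ is computed by the double complex of contravariant pairings $\Delta(T_i)\times\Delta(T'_j)\to\mathbb C$. By restriction, these correspond to $W$-invariant sesquilinear pairings on $T_i\times T'_j$.

Since $V$ kills $T'_j$, that space pairs to zero with $V^*\Delta(T_i)$. The latter contains the image of $D$, by minimality. So one differential of the double complex vanishes, and the other vanishes by symmetry. ∎

## 3. Weights of diagonalizable modules

In §§3–5, $W=G(\ell,1,n)$, $c_0\neq0$, and $L=L(\lambda)$ is diagonalizable.

### 3.1. Conventions and intertwiners

Let $\zeta$ be a primitive $\ell$th root of unity, and let $\zeta_i\in W$ multiply $y_i$ by $\zeta$. Let $s_{ij}$ be the transpositions, and $s_i=s_{i,i+1}$. Put
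$$t_{ij}=\sum_{r}\zeta_i^rs_{ij}\zeta_i^{-r},\qquad t'_{ij}=\sum_r\zeta^{-r}\zeta_i^rs_{ij}\zeta_i^{-r}.$$
Consider a vector on which each $\zeta_i$ acts by $\zeta^{\beta_i}$. On it, $t_{ij}$ acts as $\ell s_{ij}$ if $\beta_j=\beta_i$, and as zero otherwise. Similarly $t'_{ij}$ acts as $\ell s_{ij}$ if $\beta_j=\beta_i+1$, and as zero otherwise. Let $e_i,e'_i\in\mathbb C[\zeta_i]$ be the elements acting on such a vector by $d_{\beta_i}$ and $d_{\beta_i-1}$. Relation (1) becomes
$$[y_i,x_j]=c_0t'_{ij}\quad(i\neq j),\qquad[y_i,x_i]=1-c_0\sum_{j\ne i}t_{ij}-e_i+e'_i.$$

Define
$$u_i=e_i-x_iy_i+c_0\sum_{j<i}t_{ij}=1+e'_i-y_ix_i-c_0\sum_{j>i}t_{ij}.\tag{6}$$
Conjugation by the longest permutation $w_0$ takes $u_{n+1-i}$ to $1+e'_i-z_i$, where $z_i$ is the Dunkl–Opdam element [DO]. So the $u_i$ and $\zeta_i$ generate a conjugate of the commutative Dunkl–Opdam subalgebra. They act by normal operators on a unitary module.

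A vector has *weight* $a=a_1\cdots a_n\in\mathcal A^n$, where $a_i=(\alpha_i,\beta_i)$, if $u_i$ acts on it by $\alpha_i$ and $\zeta_i$ acts by $\zeta^{\beta_i}$. Write $L_a$ for the weight space.

On $S^\mu$, the Jucys–Murphy operators $e_i+c_0\sum_{j<i}t_{ij}$ and the $\zeta_i$ have a joint eigenbasis indexed by standard tableaux. The weight of a tableau is its sequence of labels. Since $c_0\ne0$, this sequence determines both the tableau and its shape.

We use the standard intertwiners (see [G1]). Let $0\ne v\in L_a$.

**(I1)** We have $s_iu_is_i=u_{i+1}-c_0t_{i,i+1}$. If $a_i=a_{i+1}$, then $(u_{i+1}-\alpha_i)s_iv=\ell c_0v$, which contradicts diagonalizability. So $a_i\ne a_{i+1}$. Put $g=\ell c_0/(\alpha_{i+1}-\alpha_i)$ if $\beta_i=\beta_{i+1}$, and $g=0$ otherwise. Then $\sigma_iv:=(s_i-g)v$ has weight $s_ia$, and $\sigma_i^2v=(1-g^2)v$. So $\sigma_i$ is an isomorphism $L_a\to L_{s_ia}$ unless $a_i$ and $a_{i+1}$ are linked, in which case $g=\pm1$.

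**(I2)** Put $\tau=s_1\cdots s_{n-1}$, $\Phi=x_1\tau=\tau x_n$ and $\Psi=\tau^{-1}y_1$. Then $\Psi$ maps $L_a$ to $L_{a_2\cdots a_n(a_1+\omega)}$, and $\Phi$ maps in the opposite direction. By (6), both composites are the scalar $d_{\beta_1}-\alpha_1$. So these maps are isomorphisms unless $a_1$ is linked to the wall.

If $L$ is unitary, then $\|y_1v\|^2=(d_{\beta_1}-\alpha_1)\|v\|^2$. Hence every weight of $L$ satisfies
$$\alpha_1\le d_{\beta_1}.\tag{7}$$

### 3.2. Periodic words

Introduce walls $|_j$ for $j\in\mathbb Z$, with $|_0=|$ and $|_j+\omega=|_{j+1}$. The wall $|_j$ is linked to the letters $\rho_r+j\omega$. We consider finite or bi-infinite words in which each letter occurs finitely often. An *entry* is an occurrence of a letter.

Write $\mathbf u\sim\mathbf v$ if some letter-preserving bijection of entries keeps the order of every two linked entries. In that case $\mathbf u$ and $\mathbf v$ have the same subword on each pair of linked letters. Hence the *canonical* bijection, which matches the $m$th occurrences of each letter, also keeps the order of linked entries.

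A *window* is a word $\mathbf v=\mathbf v'\,|\,\mathbf v''$ consisting of the wall and $n$ letters from $\mathcal A$. Put
$$\mathbf v^\infty=\cdots(\mathbf v-\omega)\,\mathbf v\,(\mathbf v+\omega)\cdots,\qquad L[\mathbf v]=L_{\mathbf v''(\mathbf v'+\omega)}.$$
The weight in the second formula is the part of $\mathbf v^\infty$ between $|_0$ and $|_1$. Clearly $\mathbf u\sim\mathbf v$ implies $\mathbf u^\infty\sim\mathbf v^\infty$. The canonical bijection between two equivalent periodic words commutes with translation by one period. Finally, put
$$\mathbf w=(\,|\,\langle\lambda\rangle)^\infty.$$

**Lemma 3.1.** *A window $\mathbf v$ satisfies $\mathbf v^\infty\sim\mathbf w$ if and only if $\mathbf v\sim\mathbf v_Q$ for some shift $Q$. A shift $Q$ is determined by the multiset of letters of $\mathbf v_Q$.*

*Proof.* The entries of $\mathbf w$ are the walls and the pairs $(b,j)$, with letter $\langle b\rangle+j\omega$. Given any function $Q:\lambda\to\mathbb Z$, assign the *level* $j+Q(b)$ to $(b,j)$ and the level $j$ to $|_j$. We claim that $Q$ is a shift exactly when the level weakly increases, from left to right, along every linked pair of entries. There are four kinds of linked pairs.

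- Pairs $(b,j),(b',j)$ give (Q1), since boxes on neighbouring diagonals of a partition are comparable.
- Pairs $(b,j),(b',j')$ with $j<j'$ give (Q3).
- Pairs $(b,j),|_{j'}$ with $j<j'$ give (Q2).
- Pairs $|_j,(b,j')$ with $j\le j'$ give conditions implied by $Q\ge0$. For $j=j'$ they include $Q\ge0$ at each top left box, which with (Q1) gives $Q\geq0$ everywhere.

This proves the claim.

If $Q$ is a shift, the entries of level $0$ spell $\mathbf v_Q$. Sorting $\mathbf w$ by level, keeping the order within each level, shows that $\mathbf v_Q^\infty\sim\mathbf w$.

Conversely, suppose $\mathbf v^\infty\sim\mathbf w$. Give an entry of $\mathbf w$ the level $j$ if the canonical bijection sends it into the copy $\mathbf v+j\omega$. This is the level function of some $Q$. By the claim $Q$ is a shift, and restricting the bijection to level $0$ gives $\mathbf v_Q\sim\mathbf v$.

For the last statement, observe that any two equal letters of $\mathbf w$ are separated by a linked entry. Indeed, if the later one is $(b,j)$, take the box to the left of $b$ in copy $j$. If there is none, take the box above $b$, and if there is none, take $|_j$. So for a shift $Q$, the level weakly increases along the occurrences of each letter $p$. The number of these occurrences of level $j$ is the multiplicity of $p-j\omega$ in $\mathbf v_Q$. These numbers therefore determine all levels. ∎

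**Proposition 3.2.** *For a window $\mathbf v$, the space $L[\mathbf v]$ has dimension one if $\mathbf v\sim\mathbf v_Q$ for some shift $Q$, and is zero otherwise.*

*Proof.* By (6), $\mathrm{eu}+\sum_iu_i$ is a scalar. So $L_{\langle\lambda\rangle}$ lies in the lowest degree part $S^\lambda$ of $L$, and is one-dimensional.

Suppose $\mathbf v^\infty\sim\mathbf w$. The canonical bijection is periodic, so it has finitely many inversions up to translation. If it has any, it inverts two consecutive entries, and these are distinct and not linked. Interchanging them, together with all their translates, lowers the number of inversions by one. By (I1) or (I2), it does not change the dimension of the weight space. By induction, $\dim L[\mathbf v]=1$.

By Lemma 3.1, it remains to show that $L$ has no other weights.

For unitary $L$ there is a direct argument. If $g=\pm1$ in (I1), then $\|\sigma_iv\|^2=-2g(\sigma_iv,v)=0$, because distinct weight spaces are orthogonal. If the scalar in (I2) is zero, both maps there vanish, because they are mutually adjoint. So the sum of the weight spaces already found is stable under $W$, $\Phi$ and $\Psi$. These generate $H$, so the sum is $L$.

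For general diagonalizable $L$ we use Griffeth's basis theorem [G1, Theorem 1.1]; see also [FGM, §§1.3, 4.5]. In our notation it states that $L$ has a weight basis $w_0f_{P,Q}$ indexed by the pairs $(P,Q)$ such that:

- $Q$ is a shift for which all the inequalities (Q2) are strict;
- $P:\lambda\to\{1,\dots,n\}$ is a bijection;
- $P(b)>P(b')$ if $b\neq b'$ lies weakly north-west of $b'$ and $Q(b)=Q(b')$, and also if $b,b'$ give equality in (Q3).

The weight $a$ of $w_0f_{P,Q}$ has the letter $\langle b\rangle-Q(b)\omega$ in place $n+1-P(b)$. The conditions above say that linked entries of the window $|\,a$ come in the same order as in $\mathbf v_Q$. So $|\,a\sim\mathbf v_Q$. ∎

### 3.3. Gaps

A *$p$-gap* of a word is the part strictly between two consecutive occurrences of the letter $p$. Its *size* is the number of its entries that are linked to $p$.

**Proposition 3.3.** *Let $\mathbf v$ be a window with $L[\mathbf v]\ne0$. Every gap of $\mathbf v$ has size at least two. If $L$ is unitary, every gap has size exactly two.*

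*Proof.* Suppose a $p$-gap has size at most one. Move the two copies of $p$ towards each other past unlinked entries. This gives an equivalent window containing consecutive entries $pp$, or $pqp$ with $q=p\pm\kappa$, or $p\,|\,p$. Let $v\neq0$ lie in its weight space.

- The pattern $pp$ is excluded by (I1).
- Suppose the weight of $v$ has a translate of $pqp$ in places $i,i+1,i+2$. Then $\sigma_iv=\sigma_{i+1}v=0$, since their weights have two equal consecutive letters. So $s_iv=gv$ and $s_{i+1}v=-gv$ with $g=\pm1$. This contradicts the braid relation.
- For $p\,|\,p$, the weight has $a_1=p$ and $a_n=p+\omega$. The weights of $\Phi v$ and $\Psi v$ have two equal consecutive letters, so $x_nv=y_1v=0$. But $[y_1,x_n]v=\ell c_0s_{1n}v\ne0$.

This proves the first statement. Now let $L$ be unitary. We prove three claims about the gaps of $\mathbf v$.

*(a) If $p=\rho_r+m\kappa$ with $m\in\mathbb Z_{\ge0}$, then no $p$-gap contains both the wall and $p+\kappa$.*

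The entries $p+j\kappa$ with $j\ge1$ in the gap are not linked to any other entry of the gap. If there are such entries and the gap contains the wall, we can move them, in order, to just after the wall. The resulting equivalent window violates (7).

*(b) No $p$-gap contains two copies of $p+\kappa$.*

Take a shortest counterexample, over all $p$. It contains a $(p+\kappa)$-gap. That gap contains no $p$ and, by minimality, at most one $p+2\kappa$. Its size is at least two. So it contains both $p+2\kappa$ and the wall, and $p+\kappa=\rho_r$ for some $r$. This contradicts (a).

*(c) If a $p$-gap contains two copies of $p-\kappa$, then the wall lies between them, and $p=\rho_r+m\kappa$ with $m\in\mathbb Z_{\ge1}$.*

We may assume that the two copies bound a $(p-\kappa)$-gap. This gap contains no $p$ and has size at least two. So either it contains the wall and $p-\kappa=\rho_r$, or it contains two copies of $p-2\kappa$. In the first case we are done. In the second we apply induction on the length of the gap.

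Now consider any $p$-gap. Suppose it contains at least two copies of $p-\kappa$. There is only one wall, so by (c) it contains exactly two. Also by (c), it contains the wall, which is not linked to $p$. By (a) it contains no $p+\kappa$. So its size is two.

Otherwise the gap contains at most one $p-\kappa$. By (b) it contains at most one $p+\kappa$. By (a) it does not contain both $p+\kappa$ and a wall linked to $p$. So its size is at most two. ∎

## 4. Jucys–Murphy operators on the Koszul complex

Fix $\mu$, and write $\langle\mu\rangle=p_1\cdots p_n$. For $J\subset\{1,\dots,n\}$ define the window
$$\mathbf m_J=(p_i:\ i\in J,\ \text{in decreasing order of }i)\ \ |\ \ (p_i:\ i\notin J,\ \text{in increasing order of }i).$$
Put $N_k=\sum_{|J|=k}\dim L[\mathbf m_J]$.

**Proposition 4.1.** *The multiplicity of $S^\mu$ in $\mathrm{Tor}^A_k(L,\mathbb C)$ is at most $N_k$. It equals $N_k$ if $N_{k-1}=N_{k+1}=0$.*

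*Proof.* Let $\mathbb CW$ act diagonally on $K$, and define
$$U_i=e_i+c_0\sum_{j<i}t_{ij}-(\partial\,\theta_iy_i+\theta_iy_i\,\partial).$$
The operators $U_i$ and $\zeta_i$ commute with $\partial$ and preserve the finite-dimensional graded pieces of $K_k$. So $(K,\partial)$ is a complex of modules over the free algebra on these operators. Let $\chi$ be the one-dimensional module of weight $\langle\mu\rangle$ for that algebra.

On homology, $U_i$ acts as the Jucys–Murphy operator. So the multiplicity of $S^\mu$ in $\mathrm{Tor}_k$ equals the composition multiplicity of $\chi$ in $\mathrm{Tor}_k$. It therefore suffices to show that $\chi$ has composition multiplicity $N_k$ in $K_k$.

Write $K_k=\bigoplus_{|J|=k}\theta_J\otimes L$, where $\theta_J=\bigwedge_{j\in J}x_j$. We have
$$\partial\,\theta_iy_i+\theta_iy_i\,\partial=x_iy_i+\theta_i\iota_i\otimes[y_i,x_i]+c_0\sum_{j\ne i}\theta_i\iota_j\otimes t'_{ij}.$$
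On $\theta_J\otimes L$, the diagonal action of $t_{ij}=t_{ji}$ is
$$1\otimes t_{ij}\ \ (i,j\notin J),\qquad-1\otimes t_{ij}\ \ (i,j\in J),\qquad\theta_i\iota_j\otimes t'_{ij}\ \ (i\notin J,\ j\in J).$$
The diagonal action of $e_i$ is $1\otimes e_i$ for $i\notin J$, and $1\otimes e'_i$ for $i\in J$. Hence on $\theta_J\otimes L$,
$$U_i=1\otimes\Big(e_i-x_iy_i+c_0\sum_{j<i,\,j\notin J}t_{ij}\Big)-c_0\sum_{j>i,\,j\in J}\theta_i\iota_j\otimes t'_{ij}\qquad(i\notin J),$$
$$U_i=1\otimes\Big(e'_i-y_ix_i-c_0\sum_{j<i,\,j\in J}t_{ij}\Big)+c_0\sum_{j<i,\,j\notin J}\theta_j\iota_i\otimes t'_{ji}\qquad(i\in J).$$
In both formulas, each term of the last sum replaces an element of $J$ by a smaller one. So the $U_i$ are block triangular with respect to the sum of the elements of $J$.

Let $w$ be the permutation whose values list the complement of $J$ in increasing order, and then $J$ in decreasing order. Put $m=w^{-1}(i)$. By (6), the diagonal blocks of $(U_i,\zeta_i)$ on $\theta_J\otimes L$ are
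$$w\,(u_m,\ \zeta_m)\,w^{-1}\quad(i\notin J),\qquad w\,(u_m-1,\ \zeta^{-1}\zeta_m)\,w^{-1}\quad(i\in J).$$
So the multiplicity of $\chi$ in this block is $\dim L_a$, where $a_m=p_{w(m)}$ if $w(m)\notin J$, and $a_m=p_{w(m)}+\omega$ otherwise. This space $L_a$ is $L[\mathbf m_J]$. ∎

## 5. Proof of Theorem B

We start with a count.

$(*)$ *If $p_i$ occurs $m$ times among $p_1,\dots,p_i$, then exactly $2m-1$ of the entries $|,p_1,\dots,p_{i-1}$ are linked to $p_i$.*

Suppose the $i$th box of $\mu$ is in row $a$ and column $b$ of its component, so that $m=\min(a,b)$. The earlier boxes on the two neighbouring diagonals are those in the $a\times b$ rectangle. If $a\ne b$, these diagonals contribute $m$ and $m-1$ boxes. If $a=b$, they contribute $m-1$ each, and the wall is also linked to $p_i$. This proves $(*)$.

**Part (1).** At most one shift leads to $\mu$, by Lemma 3.1. If none does, then every $N_k$ is zero by Proposition 3.2. The Ext groups then vanish by Proposition 4.1 and (2).

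**The formula in part (2).** Let $Q$ lead to $\mu$. By Proposition 3.2 and the uniqueness of $Q$,
$$N_k=\#\{J:\ |J|=k,\ \mathbf m_J\sim\mathbf v_Q\}.$$

We claim that the sets $J$ with $\mathbf m_J\sim\mathbf v_Q$ all have cardinalities of the same parity. Choose an orientation for each pair of linked letters. For a finite word $\mathbf v$, let $\nu(\mathbf v)$ count the linked pairs of entries whose order agrees with the orientation. This number is invariant under $\sim$.

In $\mathbf m_J$, the entry $p_i$ lies to the left of all of $|,p_1,\dots,p_{i-1}$ if $i\in J$, and to the right of all of them otherwise. Changing whether $i$ belongs to $J$ reverses exactly these pairs. By $(*)$, an odd number of them are linked. Hence
$$\nu(\mathbf m_J)\equiv\nu(\mathbf m_\emptyset)+|J|\pmod2,$$
and the claim follows.

So $N_k$ and $N_{k+1}$ are never both nonzero. Proposition 4.1 and (2) now give
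$$\dim\mathrm{Ext}^k(\Delta(\mu),L)=N_k\quad\text{for all }k.$$

The word $\mathbf m_J$ begins with $p_n$ if $n\in J$, and ends with $p_n$ otherwise. By the canonical bijection, $p_n\mathbf u\sim\mathbf v$ holds exactly when the left step is allowed in $\mathbf v$ and leaves a word equivalent to $\mathbf u$. The same holds for $\mathbf up_n$ and the right step. By induction, $\mathbf m_J\sim\mathbf v_Q$ if and only if $J$ is the set of indices of the left steps of a peeling. So $N_k$ counts the peelings with $k$ left steps.

**Existence of a peeling, and part (3).** An allowed step deletes a first or last occurrence of a letter, so it creates no new gap. The deleted entry lies in no gap of a linked letter. Hence all the remaining gaps keep their sizes. Since $L[\mathbf v_Q]\ne0$, the conclusions of Proposition 3.3 hold at every stage.

When $p_i$ is to be deleted, the current word is a rearrangement of $|,p_1,\dots,p_i$. With $m$ as in $(*)$, it has $2m-1$ entries linked to $p_i$. Its $m-1$ gaps for the letter $p_i$ contain at least $2m-2$ of them. So at most one linked entry lies before the first $p_i$ or after the last, and at least one step is allowed. This proves that a peeling exists.

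If $L$ is unitary, these gaps contain exactly $2m-2$ linked entries. So exactly one linked entry lies before the first $p_i$ or after the last. It forbids exactly one of the two steps. The peeling is therefore unique. ∎

## 6. Applications and sharpness

### 6.1. Subspace arrangements

Let $\ell\ge2$, $2\le k\le n$ and $0\le m<k$. Let $I\subset A$ be the ideal of the set of points at which some $k$ of the values $x_i^\ell$ coincide, or some $m+1$ coordinates vanish. By [G2], $I$ is a unitary module for suitable parameters with $c_0=1/k$.

Theorems A and B therefore give the terms and differentials of the minimal free resolution of $I$. Each irreducible representation of $G(\ell,1,n)$ occurs at most once in $\mathrm{Tor}^A_*(I,\mathbb C)$. Theorem A also gives the minimal free resolutions of the unitary ideals found by Feigin and Shramov [FS] for other Coxeter groups, including exceptional ones.

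Consider the example of [FGM, §1.5], in which $\ell=2$, $c_0=1/3$, $d_0=-d_1=1/6$ and $\lambda=((1,1),(1,1))$. The shift equal to $0$ on $\lambda^0$ and $1$ on $\lambda^1$ leads to $\mu=((1^4),\emptyset)$. Writing each letter as a content in component $0$, we have
$$\mathbf v_Q=(-2)\,(-3)\ |\ 0\,(-1).$$
The letters $-3,-2,-1,0$ are peeled from the right, left, right and right respectively. So $\Delta(\mu)$ occurs once, in homological degree one, as found in [FGM].

### 6.2. Multiplicity one needs $c_0\ne0$

Take $\ell=2$, $c_0=0$ and $d_0=-d_1=1/2$. Then $S^{(\nu,\emptyset)}$, with all $x_i$ and $y_i$ acting by zero, is a unitary $H$-module. Its $k$th Tor group is $\Lambda^kV^*\otimes S^{(\nu,\emptyset)}$. For $|\chi|=k$, this contains $S^{(\eta,\chi^t)}$ with multiplicity $c^\nu_{\eta\chi}$. So every Littlewood–Richardson number occurs as an Ext dimension at $c_0=0$.

### 6.3. A diagonalizable module with no BGG resolution

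Take $\ell=2$, $n=4$, $c_0$ irrational and $d_0=-d_1=1/2$. Let
$$\lambda=((2,1),(1)),\qquad\mu=(\emptyset,(2,2)).$$
No removable box $b$ of $\lambda$ satisfies $\langle b\rangle-j\omega=\langle b'\rangle$ with $j>0$ and $b'\in\lambda$. By [G1, Theorem 1.1], this implies that $L=L(\lambda)$ is diagonalizable.

The shift equal to $1$ on $\lambda^0$ and $0$ on $\lambda^1$ leads to $\mu$. Writing letters as contents in component $1$, we have
$$\mathbf v_Q=0\ 1\,(-1)\ |\ 0.$$
There are two peelings, with $J=\{1\}$ and $J=\{2,3,4\}$. So $\mathrm{Ext}^1(\Delta(\mu),L)$ and $\mathrm{Ext}^3(\Delta(\mu),L)$ are both one-dimensional, and the conclusion of Theorem B(3) fails.

Suppose that $L$ had a BGG resolution $C$. We can write $C_0=\Delta(\lambda)\oplus C_0'$, with $C_0'$ mapping to zero in $L$. Then the maximal submodule $N$ of $\Delta(\lambda)$ is a quotient of $C_1$, so it is generated by singular vectors. Now $N/V^*N=\mathrm{Tor}^A_1(L,\mathbb C)$ contains $S^\mu$. So $\Delta(\lambda)$ has a nonzero singular vector $f$ of type $S^\mu$.

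The vector $f$ has polynomial degree $c_\mu-c_\lambda=3$, and every $\zeta_i$ acts on it by $-1$. Hence
$$f=\sum_{m=1}^4f_m,\qquad f_m=\Big(\prod_{j\ne m}x_j\Big)v_m,$$
where $v_m\in S^\lambda$ is negated by $\zeta_m$ and fixed by the other $\zeta_j$. The relations in §3.1 give $y_1x_1v_4=-2c_0(s_{12}+s_{13})v_4$. Therefore
$$y_1f_4=2c_0x_2x_3(s_{12}+s_{13})v_4+x_2x_3\,y_1x_1v_4=0,$$
$$y_4f_4=2c_0\,(x_2x_3s_{14}+x_1x_3s_{24}+x_1x_2s_{34})\,v_4.$$
By symmetry $y_mf=y_mf_m$ for each $m$, and this vanishes only if $v_m=0$. So $f=0$, a contradiction. Thus unitarity cannot be weakened to diagonalizability in Theorem A.
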